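\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The $G_2$-Laplacian Flow from Positive Currents on\\ Calabi--Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

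\begin{document}
\maketitle

\begin{abstract}
Picard and Suan proved that the $G_2$-Laplacian flow exists for all time and converges when its initial data is built from a K\"ahler metric on a Calabi--Yau $2$- or $3$-fold. We show that the K\"ahler metric can be replaced by a closed positive $(1,1)$-current if and only if the class of the current is big. No condition on Lelong numbers is needed. In a K\"ahler class the flow is immediately smooth, and it converges at the optimal exponential rate with constants independent of the initial data. Over a $2$-fold the torsion satisfies the universal bound $|\tau|^2\leq 6/t$. The constant $6$ is sharp, and no bound of this form holds over projective $3$-folds.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sect-intro}

The Laplacian flow was proposed by Bryant \cite{Bry05} as a way to deform a closed $G_2$-structure into a torsion-free one. On compact manifolds, convergence has been established near a torsion-free structure \cite{LW19}, for certain cohomogeneity one data on $T^7$ \cite{FHY24,HWY18}, and, by Picard--Suan \cite{PS22}, for data built from a K\"ahler metric on a Calabi--Yau manifold. Related reductions of other $G_2$ flows appear in \cite{KPS25,SSS24}. In this paper, we find the largest class of positive $(1,1)$-currents to which the theorem of Picard--Suan extends, and we show that the convergence is uniform over all initial data in a given cohomology class.

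Let $X$ be a compact connected K\"ahler manifold of complex dimension $n=2$ or $3$ with a holomorphic volume form $\Omega$, and let $M^7=T^{7-2n}\times X$. A K\"ahler form $\omega$ gives a closed $G_2$-structure
\begin{equation}
\label{eqn-ansatz}
\varphi(\omega)=
\begin{cases}
-dr^1\wedge dr^2\wedge dr^3+dr^1\wedge\omega+dr^2\wedge\Re(\Omega)+dr^3\wedge\Im(\Omega) &\text{ if } n=2,\\[3pt]
\Re(\Omega)-dr\wedge\omega &\text{ if } n=3,
\end{cases}
\end{equation}
where $r^1,r^2,r^3$ and $r$ are angle coordinates. With $h$ the Riemannian metric of $\omega$, we set
\begin{equation}
\label{eqn-w-Y}
w=6\cdot 2^{\frac n3}\,|\Omega|_\omega^{-\frac23},\qquad Y=-\frac16\nabla_h w.
\end{equation}
By a local computation in \cite{PS22}, the structures $\varphi=\varphi(\omega_t)$ solve the Laplacian flow in the gauge
\begin{equation}
\label{eqn-gauged}
\frac{d\varphi}{dt}+\mathcal{L}_Y\varphi=\Delta_d\varphi
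\end{equation}
exactly when $\omega_t$ solves the MA$^{\frac13}$ flow
\begin{equation}
\label{eqn-MA}
\frac{d\omega_t}{dt}=\ddb w_t.
\end{equation}
Pulling back by the flow of $Y$ turns \eqref{eqn-gauged} into the Laplacian flow $\frac{d}{dt}\varphi=\Delta_d\varphi$. Using the estimates of Picard--Zhang \cite{PZ19}, it is shown in \cite{PS22} that the solution starting from a smooth K\"ahler form exists for all time and converges exponentially. The constants in these estimates depend on the initial form, and in particular on two-sided bounds for its volume form. Our first theorem removes this dependence, along with all regularity and strict positivity of the initial data.

\begin{thm}
\label{thm-Kahler}
Let $\fa$ be a K\"ahler class on $X$ with Ricci-flat representative $\omega_\CY$, and let $S\in\fa$ be any closed positive $(1,1)$-current. There is a unique smooth family of K\"ahler forms $(\omega_t)_{t>0}$ which solves \eqref{eqn-MA} and converges weakly to $S$ as $t\to0$. There are diffeomorphisms $\Theta_t$ of $X$ such that $\varphi_t=\Theta_t^*\varphi(\omega_t)$ solves the $G_2$-Laplacian flow on $M^7\times(0,\infty)$, and for all $s>0$ and $k\geq0$,
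\begin{equation}
\label{eqn-main-rate}
\|\omega_t-\omega_\CY\|_{C^k}+\|\varphi_t-\varphi(\omega_\CY)\|_{C^k}\leq C\,e^{-\lambda_1t}\quad\text{ for } t\geq s.
\end{equation}
Here $C$ depends only on $X,\Omega,\fa,s,k$, and $\lambda_1$ is the first positive eigenvalue of the Laplacian on functions for the metric which $\varphi(\omega_\CY)$ induces on $X$. The rate $\lambda_1$ is optimal for each of the two terms.
\end{thm}

When $S$ is a K\"ahler form, $(\Theta_0^{-1})^*\varphi_t$ is the Laplacian flow starting at $\varphi(S)$, and we recover the theorem of \cite{PS22}.

A class outside the K\"ahler cone contains no K\"ahler form, so singularities must persist. This happens, for instance, for classes pulled back from a K3 orbifold or a nodal $3$-fold. We use the following notion of solution; the terminology is recalled in \S\ref{subsect-currents}.

\begin{defn}
\label{defn-solution}
A \emph{solution} in a class $\fa\in H^{1,1}(X,\mathbb{R})$ is a family $(\omega_t)_{t>0}$ of closed positive currents with minimal singularities in $\fa$ such that, over some non-empty Zariski open set, $\omega_t$ is a smooth family of K\"ahler forms and $\varphi(\omega_t)$ satisfies \eqref{eqn-gauged}. It \emph{starts from} $S$ if $\omega_t\to S$ weakly as $t\to0$.
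\end{defn}

A big class contains a unique closed positive current $\omega_\CY$ whose non-pluripolar Monge--Amp\`ere measure has full mass and is a constant multiple of $\Omega\wedge\overline\Omega$ \cite{BEGZ10}. We write $\tau_t$ for the torsion $2$-form of $\varphi(\omega_t)$, measured in the metric of $\varphi(\omega_t)$.

\begin{thm}
\label{thm-big}
Let $S$ be a closed positive $(1,1)$-current on $X$, with class $\fa$.
\begin{enumerate}[(i)]
\item A solution starting from $S$ exists if and only if $\fa$ is big, and it is then unique. Conversely, every solution starts from some closed positive current.
\item If $\fa$ is big, all solutions in $\fa$ are smooth and K\"ahler on a common non-empty Zariski open set $U$. The map $S\mapsto(\omega_t)$ is continuous from the weak topology to $C^\infty_{\rm loc}(U\times(0,\infty))$.
\item If $\fa$ is big, there is $\lambda>0$ such that for all $s>0$, $k\geq 0$ and compact $B\subset U$,
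\[
\sup_U|\tau_t|+\|\varphi(\omega_t)-\varphi(\omega_\CY)\|_{C^k(T^{7-2n}\times B)}\leq Ce^{-\lambda t}\quad\text{ for } t\geq s.
\]
Neither $\lambda$ nor $C$ depends on $S\in\fa$.
\end{enumerate}
\end{thm}

\begin{rmk}
The Laplacian coflow is generated in \cite{PS22} by the K\"ahler--Ricci flow, which behaves differently. By Guedj--Zeriahi \cite{GZ17} and Di Nezza--Lu \cite{DL17}, it immediately smooths a current in a K\"ahler class precisely when all Lelong numbers vanish; see also \cite{DGL26,ST17,To17}. The MA$^{\frac13}$ flow smooths even the current of integration along an ample divisor. On $3$-folds, $\frac13$ is the largest exponent for which this can happen (Remark \ref{rmk-exponent}).
\end{rmk}

Our last theorem concerns the torsion, and here the two dimensions differ.

\begin{thm}
\label{thm-torsion}
Along any solution in a K\"ahler class, $\max|\tau_t|$ is non-increasing. If $n=2$, every solution satisfies
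\begin{equation}
\label{eqn-six}
|\tau_t|^2\leq\frac6t
\end{equation}
on $U$; equivalently, its scalar curvature is at least $-3/t$. If $X$ is projective and $\fa$ is the class of an effective ample divisor, then the supremum of $t|\tau_t|^2$ over all points, all times, and all smooth K\"ahler initial data in $\fa$ equals $6$ when $n=2$ and is infinite when $n=3$.
\end{thm}

The proofs rest on differential Harnack inequalities for $w$ which hold with no curvature assumption. They are modelled on those of Li--Yau \cite{LY86} and Hamilton \cite{Ham93} for the heat equation and of Aronson--B\'enilan \cite{AB79} for the porous medium equation. The main difficulty is to bound $w$ from below, since $S$ may vanish on an open set. We first do this at a large time, and then carry the bound backwards to every positive time. The real counterpart of \eqref{eqn-MA} is the flow by powers of the Gauss curvature, for which a Harnack inequality is due to Chow \cite{Cho91} and smoothing for exponents at most $\frac1n$ to Andrews \cite{And00}.

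\begin{rmk}
When $U\neq X$, we do not claim that $Y$ is complete on $U$, so \eqref{eqn-gauged} is converted into the ungauged flow only locally. We also stay within the ansatz \eqref{eqn-ansatz}: the flow of a general hypersymplectic triple \cite{FY18} is not treated here.
\end{rmk}

\section{Preliminaries}
\label{sect-prelims}

\subsection{The Associated \texorpdfstring{$G_2$}{G2}-Structures}
\label{subsect-G2}

We write $\omega=ih_{j\bar k}dz^j\wedge d\bar z^k$ and set
\[
\Delta=h^{j\bar k}\partial_j\partial_{\bar k},\qquad G=h^{j\bar k}w_jw_{\bar k}=\tfrac12|\nabla_hw|_h^2.
\]
If $\Omega=f\,dz^1\wedge\dots\wedge dz^n$, then $|\Omega|_\omega^2=|f|^2/\det h_{j\bar k}$. Hence there is a volume form $\mu$, a constant multiple of $\Omega\wedge\overline\Omega$ which does not depend on $\omega$, such that
\begin{equation}
\label{eqn-w-Ric}
w^3=\frac{\omega^n}{\mu},\qquad \frac w3R_{j\bar k}=-w_{j\bar k}+\frac{w_jw_{\bar k}}{w}.
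\end{equation}
The second identity is $R_{j\bar k}=-3(\log w)_{j\bar k}$. In our notation, the formulas of \cite[\S3]{PS22} for the metric and torsion of $\varphi(\omega)$ read
\begin{equation}
\label{eqn-g7}
g_7=
\begin{cases}
\frac{w^2}{36}(dr^1)^2+\frac6w\big((dr^2)^2+(dr^3)^2+h\big) &\text{ if } n=2,\\[3pt]
\frac{w^2}{36}dr^2+\frac6wh &\text{ if } n=3,
\end{cases}
\end{equation}
\begin{equation}
\label{eqn-tau}
\tau=
\begin{cases}
-Y\hook\big(-2dr^1\wedge\omega+dr^2\wedge\Re(\Omega)+dr^3\wedge\Im(\Omega)\big) &\text{ if } n=2,\\[3pt]
-Y\hook\big(\Re(\Omega)+2dr\wedge\omega\big) &\text{ if } n=3,
\end{cases}
\end{equation}
and $\Delta_d\varphi=-d\tau$. Since $\mathcal{L}_Y\omega=-\frac13\ddb w$, these give the equivalence of \eqref{eqn-gauged} and \eqref{eqn-MA}. We normalize the norm on $2$-forms by $|e^1\wedge e^2|=1$, so that $g_7$ has scalar curvature $-\frac12|\tau|^2$ \cite{Bry05}.

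\begin{lem}
\label{lem-torsion}
The torsion of $\varphi(\omega)$ satisfies $|\tau|^2=2G/w$.
\end{lem}

\begin{proof}
In an adapted $g_7$-orthonormal coframe, the summands in \eqref{eqn-ansatz} take their standard form on $\mathbb{R}^3\oplus\mathbb{H}$ or $\mathbb{R}\oplus\mathbb{C}^3$. The terms of \eqref{eqn-tau} are therefore orthogonal, with squared norms $4|Y|^2,|Y|^2,|Y|^2$ if $n=2$ and $2|Y|^2,4|Y|^2$ if $n=3$. In both cases $|\tau|^2=6|Y|^2_{g_7}$, and $|Y|^2_{g_7}=\frac6w\cdot\frac{2G}{36}$.
\end{proof}

\subsection{Review of Positive Currents}
\label{subsect-currents}

Fix a smooth closed form $\theta\in\fa$ and a K\"ahler form $\chi\geq\theta$. The closed positive currents in $\fa$ are the currents $\theta+\ddb u$ with $u$ in the set $\PSH(\theta)$ of $\theta$-plurisubharmonic functions. Let
\[
V_\theta=\sup\{u\in\PSH(\theta):u\leq0\}.
\]
A current has \emph{minimal singularities} if $u\geq V_\theta-C$ for some $C$. The class $\fa$ is \emph{nef} if it is a limit of K\"ahler classes, and \emph{big} if it contains a current dominating a K\"ahler form. The volume $\vol(\fa)$ is the supremum of $\int_XS_{ac}^n$ over positive currents $S\in\fa$, where $S_{ac}$ is the absolutely continuous part. It is finite, and it is positive if and only if $\fa$ is big \cite{Bou02}. For nef classes it equals $\fa^n$.

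We will use the following known results.
\begin{enumerate}[(F1)]
\item There are $\sigma,C>0$ such that $\int_Xe^{-2\sigma u}\mu\leq C$ for all $u\in\PSH(2\chi)$ with $\sup u=0$ \cite{Tia87}.

\item If $\fa$ is K\"ahler, each element of $\PSH(\theta)$ is an $L^1$ limit of smooth functions $u$ with $\theta+\ddb u>0$ \cite{Dem92}.

\item If $\fa$ is big, there are $\delta>0$, a proper analytic subset $Z$, and a function $\rho\leq0$ with $\theta+\ddb\rho\geq\delta\chi$, which is smooth on $X\setminus Z$ and tends to $-\infty$ at $Z$ \cite{Dem92}. If $\fa$ is K\"ahler we can take $Z=\emptyset$. Any proper analytic subset is the polar set of a quasi-plurisubharmonic function which is smooth elsewhere \cite[Lemma 2.1]{DP04}. By adding a small multiple of such a function to $\rho$, we can enlarge $Z$ at will and arrange that $\rho-V_\theta\to-\infty$ at $Z$.

\item Let $\fa$ be nef and big. For $\varepsilon\in(0,1]$ put $\theta_\varepsilon=\theta+\varepsilon\chi$ and $V_\varepsilon=V_{\theta_\varepsilon}$, and define $\kappa=\kappa_\varepsilon$ by $\kappa^3\int_X\mu=\int_X\theta_\varepsilon^n$. If $F>0$ is smooth and $\int_XF\mu=\int_X\mu$, then by \cite{Yau78} there is a smooth $f_F$ with
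\[
(\theta_\varepsilon+\ddb f_F)^n=\kappa^3F\mu,\qquad\theta_\varepsilon+\ddb f_F>0,\qquad\sup f_F=0.
\]
It satisfies $V_\varepsilon-C\leq f_F\leq V_\varepsilon$, where $C$ is independent of $\varepsilon$ and depends on $F$ only through a bound for $\|F\|_{L^2}$ (\cite{BEGZ10}; see \cite[Theorem 1]{GPTW} for this formulation).
\end{enumerate}

\section{Harnack Inequalities along the Flow}
\label{sect-Harnack}

In this section, $\omega_t$ is the solution of \eqref{eqn-MA} starting from a smooth K\"ahler form. It is smooth on $X\times[0,\infty)$ by \cite[Theorem 1]{PZ19}. A dot denotes the time derivative, and
\[
\Box=\frac{\partial}{\partial t}-\frac w3\Delta.
\]

\subsection{The Evolution Equations}

\begin{lem}
\label{lem-evolution}
We have $\Box w=0$ and
\begin{align}
\Box\dot w&=\frac{\dot w^2}{w}-\frac w3|\nabla\overline\nabla w|^2,\label{eqn-evol-wdot}\\
\Box G&=\frac{2G\dot w-G^2}{w}-\frac w3\big(|\nabla\nabla w|^2+|\nabla\overline\nabla w|^2\big),\label{eqn-evol-G}\\
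\Box\log\tr_\omega\chi&\leq\frac{C_\chi}3\,w\tr_\omega\chi,\label{eqn-evol-tr}
\end{align}
where $C_\chi\geq0$ depends only on the curvature of $\chi$.
\end{lem}

\begin{proof}
Differentiating $w^3=\omega^n/\mu$ gives $\dot w=\frac w3\Delta w$. Differentiating again and using $\dot h_{j\bar k}=w_{j\bar k}$ gives \eqref{eqn-evol-wdot}. In a unitary frame we compute
\begin{align*}
\dot G&=-w_{j\bar k}w_{\bar j}w_k+\frac23G\Delta w+\frac{2w}3\Re\big((\Delta w)_jw_{\bar j}\big),\\
\Delta G&=|\nabla\nabla w|^2+|\nabla\overline\nabla w|^2+2\Re\big((\Delta w)_jw_{\bar j}\big)+R_{j\bar k}w_{\bar j}w_k.
\end{align*}
By \eqref{eqn-w-Ric}, $(w_{j\bar k}+\frac w3R_{j\bar k})w_{\bar j}w_k=G^2/w$, and \eqref{eqn-evol-G} follows.

Put $\Lambda=\tr_\omega\chi$. The Chern--Lu inequality \cite{Lu68} states that $\Delta\log\Lambda\geq\Lambda^{-1}R_{j\bar k}\chi_{k\bar j}-C_\chi\Lambda$. As $\dot\Lambda=-w_{j\bar k}\chi_{k\bar j}$, we get
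\[
\Box\log\Lambda\leq-\frac1\Lambda\Big(w_{j\bar k}+\frac w3R_{j\bar k}\Big)\chi_{k\bar j}+\frac{C_\chi}3w\Lambda.
\]
The first term on the right is non-positive by \eqref{eqn-w-Ric}.
\end{proof}

\subsection{Differential Harnack Inequalities}

\begin{lem}
\label{lem-Harnack}
Let $W\geq\max w_0$ be a constant. Then $w\leq W$, and the following hold.
\begin{enumerate}[(a)]
\item $t(\dot w-G)+w\geq0$. In particular, $tw$ is non-decreasing in $t$.
\item $\max_X(G/w)$ is non-increasing, and $tG\leq3w\log(W/w)$.
\item $t\dot w\leq w\big(1+6\log(W/w)\big)$.
\item If $n=2$, then $tG\leq3w$ and $t\dot w\leq2w$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound $w\leq W$ follows from $\Box w=0$. Let $P=\dot w-G$. Subtracting \eqref{eqn-evol-G} from \eqref{eqn-evol-wdot} gives $\Box P\geq P^2/w$. Thus $\Box(tP+w)\geq\frac Pw(tP+w)$, and the maximum principle gives (a).

By the Cauchy--Schwarz inequality,
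\begin{equation}
\label{eqn-CS}
\frac w3|\nabla\overline\nabla w|^2\geq\frac{w}{3n}(\Delta w)^2=\frac3n\frac{\dot w^2}{w}.
\end{equation}
Since $n\leq3$, it follows that
\begin{equation}
\label{eqn-subsolutions}
\Box\dot w\leq0,\qquad\Box G\leq-\frac{P^2}{w}.
\end{equation}
So $\Box(G-Aw)\leq0$ for every constant $A$, which proves the first part of (b). The function $E=w\log(W/w)\geq0$ satisfies $\Box E=G/3$. Hence $\Box(tG-3E)\leq0$, which proves the second part.

For (c), consider $H=t(\dot w+G)-6E-w$, which is negative at $t=0$. By \eqref{eqn-subsolutions},
\[
\Box H\leq\dot w+G-\frac{tP^2}{w}-2G=P\Big(1-\frac{tP}{w}\Big).
\]
Wherever $H>0$, part (b) gives $tP=H+2(3E-tG)+w>w$, so that $\Box H<0$. Therefore $H$ cannot attain a positive maximum on any finite time interval, and (c) follows.

If $n=2$, then \eqref{eqn-CS} gives
\[
\Box\dot w\leq-\frac{\dot w^2}{2w},\qquad\Box G\leq\frac{2G\dot w-G^2-\frac32\dot w^2}{w}\leq-\frac{G^2}{3w}.
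\]
Thus $\Box(t\dot w-2w)\leq-\frac{\dot w}{2w}(t\dot w-2w)$ and $\Box(tG-3w)\leq-\frac{G}{3w}(tG-3w)$, and (d) follows.
\end{proof}

\begin{rmk}
In terms of a potential $u$ with $\dot u=w$, the quantity $P$ is the geodesic curvature $\ddot u-|\partial\dot u|^2$ in the space of K\"ahler potentials. Its evolution is similar to the one used by Berman \cite{Ber13} for families of K\"ahler--Ricci flows.
\end{rmk}

\section{Laplacian Flow from a Positive Current}
\label{sect-existence}

\subsection{Estimates Independent of the Initial Data}
\label{subsect-estimates}

Let $\fa$ be nef and big. We fix $\rho$ and $Z$ as in (F3), with $Z=\emptyset$ if $\fa$ is K\"ahler, and set $U=X\setminus Z$. For $\varepsilon\in(0,1]$, let $u_0$ be any smooth function with $\theta_\varepsilon+\ddb u_0>0$ and $\sup u_0=0$. We consider the smooth solution of
\begin{equation}
\label{eqn-approx}
\dot u=w=\bigg(\frac{(\theta_\varepsilon+\ddb u)^n}{\mu}\bigg)^{\frac13},\qquad\omega_t=\theta_\varepsilon+\ddb u_t>0.
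\end{equation}
Positive constants $c,C$ may change from line to line, but they never depend on $\varepsilon$, $u_0$ or $t$. Note that $\kappa$ is bounded above and away from zero, and that $\rho\leq V_\theta\leq V_\varepsilon\leq0$. For a smooth function $f$ on an open subset of $X$, we record the identity
\begin{equation}
\label{eqn-evol-u}
\Box(u-\kappa t-f)=\Big(1-\frac n3\Big)w+\frac w3\tr_\omega(\theta_\varepsilon+\ddb f)-\kappa.
\end{equation}

The barrier in the first estimate adapts one from \cite{GZ17}. Here the speed is a power of the density rather than its logarithm, and this is why Lelong numbers play no role.

\begin{lem}
\label{lem-C0}
For each $s\in(0,1]$, we have $|u_t-\kappa t-V_\varepsilon|\leq C_s$ for all $t\geq s$.
\end{lem}

\begin{proof}
Let $F$ be the multiple of $e^{-\sigma u_0}$ with $\int_XF\mu=\int_X\mu$. By (F1), $\|F\|_{L^2}\leq C$ and $F\geq ce^{-\sigma u_0}$. For $t\in[0,s]$ set
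\[
v_t=\Big(1-\frac ts\Big)u_0+\frac tsf_F-b(t),
\]
where $b(0)=0$. With $y=-u_0$ and $\gamma=\sigma/3$, we have
\[
\dot v\leq\frac ys-b'(t),\qquad\bigg(\frac{(\theta_\varepsilon+\ddb v)^n}{\mu}\bigg)^{\frac13}\geq\Big(\frac ts\Big)^{\frac n3}\kappa F^{\frac13}\geq\frac{c_0t}se^{\gamma y}
\]
for a uniform $c_0>0$. The inequality $\log x\leq x$ at $x=\gamma c_0te^{\gamma y}$ reads $y\leq c_0te^{\gamma y}-\gamma^{-1}\log(\gamma c_0t)$. So $v$ is a subsolution of \eqref{eqn-approx} if we choose
\[
b(t)=-\frac1{\gamma s}\int_0^t\log(\gamma c_0t')\,dt'.
\]
The comparison principle and (F4) give $u_s\geq f_F-b(s)\geq V_\varepsilon-C_s$.

Now let $f_1$ be the potential in (F4) with density $1$, so that $f_1+\kappa t$ solves \eqref{eqn-approx}. We have $u_0\leq V_\varepsilon\leq f_1+C$ and $u_s\geq f_1-C_s$. A second application of the comparison principle finishes the proof.
\end{proof}

\begin{lem}
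\label{lem-w}
For each $s\in(0,1]$, we have $C_s^{-1}\leq w\leq C_s$ and $G\leq C_s$ on $X\times[s,\infty)$.
\end{lem}

\begin{proof}
Since $tw_t$ is non-decreasing,
\[
tw_t\log\Big(1+\frac1t\Big)\leq u_{t+1}-u_t,\qquad u_t-u_{t/2}\leq tw_t\log2.
\]
By Lemma \ref{lem-C0}, the first inequality bounds $w$ from above for $t\geq s$. The second gives $tw_t\geq\frac12\kappa t-C$ for $t\geq2$. Hence $w_t\geq\kappa/4$ for $t\geq t_1$, where $t_1\geq2$ is uniform.

It remains to treat $t\in[s,t_1]$. We restart the flow at time $s/2$, with $W$ the uniform upper bound for $w_{s/2}$ just obtained. Lemma \ref{lem-Harnack}(c) says that
\[
\Big(t-\frac s2\Big)^6\Big(1+6\log\frac W{w_t}\Big)
\]
is non-decreasing in $t$ at each point of $X$. It is bounded at $t=t_1$, so $w$ is bounded below on $[s,t_1]$. The bound on $G$ follows from Lemma \ref{lem-Harnack}(b), applied from time $s/2$.
\end{proof}

The next proof uses a barrier with poles, as in Tsuji \cite{Tsu88}, and a factor of $t$, as in Song--Tian \cite{ST17}.

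\begin{lem}
\label{lem-Ck}
Let $s\in(0,1]$ and let $B\subset U$ be compact. On $B\times[s,\infty)$, we have $C_{s,B}^{-1}\chi\leq\omega_t\leq C_{s,B}\chi$, and every space-time derivative of $u-\kappa t$ is uniformly bounded.
\end{lem}

\begin{proof}
Let $t_0\geq s/2$, $\Lambda=\tr_\omega\chi$ and $A=(C_\chi+1)/\delta$. On $U\times[t_0,t_0+1]$, consider
\[
H=(t-t_0)\log\Lambda-A(u-\kappa t-\rho).
\]
This tends to $-\infty$ at $Z$, so it attains its maximum. By Lemma \ref{lem-C0}, $u-\kappa t-\rho\geq-C_s$, and so $H\leq C_s$ at $t=t_0$. If the maximum occurs at a later time, then at that point \eqref{eqn-evol-tr} and \eqref{eqn-evol-u} give
\[
0\leq\Box H\leq\log\Lambda-\frac w3\Lambda+A\kappa.
\]
By Lemma \ref{lem-w}, $\Lambda\leq C_s$ there. In either case $H\leq C_s$ everywhere. Taking $t=t_0+s/2$, we obtain $\log\Lambda\leq C_s(1-\rho)$ for $t\geq s$. Together with the upper bound on $\omega^n/\mu$, this gives the two-sided bound on $\omega_t$.

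Since $G$ is bounded, $w_t$ is now bounded in $C^1$ on compact subsets of $U$. A bounded solution of the complex Monge--Amp\`ere equation with bounded Laplacian and positive H\"older continuous density satisfies an interior $C^{2,\alpha}$ estimate \cite{Wan12}. We apply this to $\omega_t^n=w_t^3\mu$ at each fixed time. As $\dot u$ is bounded, interpolation shows that $\ddb u$ is uniformly H\"older continuous in time as well. The higher derivatives are then bounded by differentiating \eqref{eqn-approx} and using the interior Schauder estimates.
\end{proof}

\subsection{Initial Values and Uniqueness}
\label{subsect-uniqueness}

We now turn to solutions in the sense of Definition \ref{defn-solution}, in an arbitrary class.

\begin{lem}
\label{lem-trace}
If $(\omega_t)$ is a solution in $\fa$, then $\fa$ is big. We can write $\omega_t=\theta+\ddb u_t$, where $\dot u=w$ on the Zariski open set of Definition \ref{defn-solution}. As $t\to0$, $u_t$ decreases to some $u_0\in\PSH(\theta)$, and
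\begin{equation}
\label{eqn-L1}
\|u_t-u_0\|_{L^1(\mu)}\leq\vol(\fa)^{\frac13}\Big(\int_X\mu\Big)^{\frac23}t.
\end{equation}
\end{lem}

\begin{proof}
Call the open set $U'$. We have $0<\int_{U'}w_t^3\mu\leq\vol(\fa)$, so $\fa$ is big. Choose any potentials $u_t$. For $t'<t$, the function $u_t-u_{t'}-\int_{t'}^tw$ is pluriharmonic on $U'$. It is bounded above, because $w>0$ and $\omega_{t'}$ has minimal singularities. It therefore extends to a plurisubharmonic function on $X$ and is constant. So we may normalize the potentials by $u_t=u_1+\int_1^tw$ on $U'$. They increase with $t$ almost everywhere, and hence everywhere. H\"older's inequality bounds $\int_{U'}w_t\mu$ by the coefficient of $t$ in \eqref{eqn-L1}. Thus the decreasing limit $u_0$ is not identically $-\infty$, and \eqref{eqn-L1} holds.
\end{proof}

\begin{lem}
\label{lem-unique}
At most one solution starts from a given current.
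\end{lem}

\begin{proof}
Let $u_t,v_t$ be potentials of two solutions as in Lemma \ref{lem-trace}, with $u_0=v_0$. By (F3), we choose $\rho$ and $Z$ such that both solutions are smooth and K\"ahler off $Z$, and $\rho-V_\theta\to-\infty$ at $Z$. Fix $s,R>0$ and $\eta\in(0,1)$, and subtract a constant from $\rho$ so that $\rho\leq v_s$. For $s'\in(0,1]$ and $t\in[0,R]$, let
\[
\hat u_t=(1-\eta)u_{t+s'}+\eta\rho.
\]
Off $Z$ this is a subsolution of the potential equation, since $\theta+\ddb\hat u_t\geq(1-\eta)(\theta+\ddb u_{t+s'})$ and $(1-\eta)^{\frac n3}\geq1-\eta$. By monotonicity in time,
\[
\hat u_t-v_{t+s}\leq(1-\eta)(u_{R+1}-v_s)+\eta(\rho-v_s).
\]
As $v_s\geq V_\theta-C$, the right side is negative outside a compact set $B\subset X\setminus Z$ which is independent of $s'$. On $B$, the continuous functions $u_{s'}$ decrease to $u_0=v_0<v_s$ as $s'\to0$. By compactness, $u_{s'}<v_s$ on $B$ for small $s'$, and then $\hat u_0\leq v_s$. The comparison principle gives $\hat u_t\leq v_{t+s}$ for $t\in[0,R]$. Letting $s'$, $\eta$ and $s$ tend to zero in this order, we get $u_t\leq v_t$. The reverse inequality follows by symmetry.
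\end{proof}

\subsection{A Solution in Nef and Big Classes}
\label{subsect-nef}

Let $\fa$ be nef and big, and let $S=\theta+\ddb u_0\geq0$ with $\sup u_0=0$. Take $\varepsilon_j\to0$. Applying (F2) in the K\"ahler class of $\theta_{\varepsilon_j}$, we find smooth $u_0^j\to u_0$ in $L^1$ with $\theta_{\varepsilon_j}+\ddb u_0^j>0$. By Hartogs' lemma, we may assume that $\sup u_0^j=0$. Let $u^j$ be the corresponding solutions of \eqref{eqn-approx}.

By Lemma \ref{lem-Ck}, a subsequence converges smoothly on compact subsets of $U\times(0,\infty)$ to a solution $u$ of \eqref{eqn-approx} with $\varepsilon=0$. Lemma \ref{lem-C0} gives $V_\theta-C\leq u_t^j\leq C$ for each fixed $t>0$. So the convergence also holds in $L^1(X)$, and $u_t$ extends to an element of $\PSH(\theta)$ with minimal singularities. The estimate \eqref{eqn-L1} for $u^j$ passes to the limit. Hence $\omega_t=\theta+\ddb u_t$ is a solution starting from $S$.

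By Lemma \ref{lem-unique}, every solution in $\fa$ arises this way, and so satisfies the estimates of \S\ref{subsect-estimates} on $U$. If $S_j\to S$ weakly in $\fa$, then the normalized potentials converge in $L^1$. The same compactness argument shows that the solutions starting from $S_j$ subconverge to a solution starting from $S$, and by uniqueness the whole sequence converges. This proves Theorem \ref{thm-big}(i) and (ii) for nef classes. It also proves the first assertion of Theorem \ref{thm-Kahler}, where $U=X$.

\subsection{A Solution in Big Classes}
\label{subsect-big}

We reduce the general case to the previous one, using the following results of Boucksom \cite[\S\S2--4]{Bou04}. A big class is nef if and only if $V_\theta$ has zero Lelong number at every point. It is \emph{modified nef} if and only if the generic Lelong number of $V_\theta$ along every prime divisor is zero. Modified nef classes are limits of push-forwards of K\"ahler classes under modifications, and on a surface they are nef. Finally, a big class has a decomposition $\fa=\fp+\{N\}$, where $\fp$ is big and modified nef, $N$ is an effective $\mathbb{R}$-divisor, and every positive current in $\fa$ dominates $[N]$.

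\begin{lem}
\label{lem-flop}
There are a compact K\"ahler manifold $X'$ and a bimeromorphic map $X\dashrightarrow X'$, which is an isomorphism in codimension one, such that the transform $\fp'$ of $\fp$ is nef and big.
\end{lem}

\begin{proof}
If $n=2$, we take $X'=X$. Suppose that $n=3$ and $h^{2,0}(X)=0$. Then $X$ is projective, and K\"ahler classes on its modifications are limits of ample $\mathbb{Q}$-divisors. So $\fp$ is the class of a big $\mathbb{R}$-divisor in the closed movable cone. By \cite[Theorem 2.3]{Kaw97}, such a class on a projective $3$-fold with trivial canonical class becomes nef after finitely many flops. Flops of smooth $3$-folds are smooth \cite[Theorem 2.4]{Kol89}, and this gives $X'$.

Suppose now that $n=3$ and $h^{2,0}(X)\neq0$. We claim that $\fp$ is already nef. By the Beauville--Bogomolov decomposition \cite{Bea83}, a finite unramified Galois cover of $X$ is a torus or a product $X_1\times X_2$ of a K3 surface and an elliptic curve. The envelope $V$ on the cover is invariant under deck transformations, so it is the pullback of the envelope on $X$. We may thus compute Lelong numbers on the cover. On a torus, big classes are K\"ahler. On $X_1\times X_2$, we represent $\fp$ by $\theta'+\theta''$, with $\theta'$ pulled back from $X_1$ and $\theta''$ a positive constant form on $X_2$. The envelope is invariant under translations of $X_2$, so it is the pullback of $V_{\theta'}$. The big class $[\theta']$ on $X_1$ is therefore modified nef, hence nef, and all Lelong numbers of the envelope vanish.
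\end{proof}

Let $X_0$ be a common open subset of $X$ and $X'$ whose complement in each is analytic of codimension at least two. The form $\Omega$ extends from $X_0$ to a holomorphic volume form on $X'$. Closed positive $(1,1)$-currents on $X_0$ extend uniquely to each manifold \cite{Har74}, and $H^2(X,\mathbb{R})=H^2(X_0,\mathbb{R})=H^2(X',\mathbb{R})$. So subtracting $[N]$ and passing to $X'$ is a bijection between the positive currents in $\fa$ and those in $\fp'$. It is a homeomorphism, because both sets are weakly compact and a current is determined by its restriction to $X_0$. Since pluriharmonic functions on $X_0$ are constant, it preserves differences of potentials up to constants, and hence it preserves minimal singularities.

This bijection identifies solutions in $\fa$ with solutions in $\fp'$, and it does not change them on $X_0\setminus\operatorname{supp}N$. Parts (i) and (ii) of Theorem \ref{thm-big} now follow from \S\ref{subsect-uniqueness} and \S\ref{subsect-nef}. Moreover, it suffices to prove part (iii) and \eqref{eqn-six} for nef and big classes.

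\section{Convergence of Solutions}
\label{sect-convergence}

\subsection{Uniform Exponential Decay}

We return to the smooth solutions of \S\ref{subsect-estimates}. As in Cao's work \cite{Cao85}, decay comes from a Harnack inequality for the linearized equation. Since $\Box$ is not uniformly parabolic near $Z$, we need one more barrier.

\begin{lem}
\label{lem-decay}
There are uniform $C,\lambda>0$ such that $\osc_Xw_t\leq Ce^{-\lambda t}\osc_Xw_1$ for $t\geq1$.
\end{lem}

\begin{proof}
Since $\mu(Z)=0$, we can fix a compact set $B\subset U$ and a smooth $F>0$ with $\int_XF\mu=\int_X\mu$ and $F\geq8$ on $X\setminus B$. Let $v=u-\kappa t-f_F$. By (F4) and Lemma \ref{lem-C0}, $|v|\leq A$ for $t\geq1$, with $A$ uniform. We apply the arithmetic-geometric mean inequality twice in \eqref{eqn-evol-u} to get
\[
\Box v+\kappa\geq\Big(1-\frac n3\Big)w+\frac n3w\Big(\frac{\kappa^3F}{w^3}\Big)^{\frac1n}\geq\kappa F^{\frac13}.
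\]
Thus $\Box v\geq\kappa$ outside $B$.

Put $R=(2A+1)/\kappa$, and fix $x_0\in U$ and $t_0\geq1$. Let $q$ be whichever of $\max w_{t_0}-w$ and $w-\min w_{t_0}$ is larger at $(x_0,t_0+1)$. Then $\Box q=0$, $q\geq0$ for $t\geq t_0$, and $q(x_0,t_0+1)\geq\frac12\osc w_{t_0}$. The set $U$ is connected, and $\Box$ is uniformly parabolic on its compact subsets by Lemmas \ref{lem-w} and \ref{lem-Ck}. The parabolic Harnack inequality \cite{KS80} therefore gives
\[
q\geq m:=c\osc w_{t_0}\quad\text{ on } B\times I,\qquad I=[t_0+2,t_0+2+R].
\]
On $X\times I$, consider
\[
H=q-\frac{m}{2A+1}\big(\kappa(t-t_0-2)-v-A\big).
\]
This is non-negative at $t=t_0+2$ and on $B\times I$, and $\Box H\geq0$ outside $B$. Hence $H\geq0$. At the final time, this says that $q\geq m/(2A+1)$ on all of $X$. We conclude that
\[
\osc w_{t_0+2+R}\leq\Big(1-\frac c{2A+1}\Big)\osc w_{t_0}.
\]
Since $\osc w_t$ is non-increasing, the lemma follows by iteration.
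\end{proof}

As $\int_Xw^3\mu=\kappa^3\int_X\mu$, we have $|w-\kappa|\leq\osc w$. We apply the interior Schauder estimates to $\Box(w-\kappa)=0$, and Lemma \ref{lem-Harnack}(b) to the flow restarted at time $t-1$. For $t\geq2$ and compact $B\subset U$, this gives
\begin{equation}
\label{eqn-decay}
\sup_U|w_t-\kappa|+\sup_U|\tau_t|^2+\|w_t-\kappa\|_{C^k(B)}\leq C_{k,B}\,e^{-\lambda t}\osc_Xw_1,
\end{equation}
where $\osc_Xw_1\leq C$ by Lemma \ref{lem-w}.

The resulting bounds pass to the solutions of \S\ref{subsect-nef}, with $\kappa^3\int_X\mu=\fa^n$. Integrating in time, we see that $u_t-\kappa t$ converges exponentially, both uniformly on $U$ and in each $C^k(B)$. The limit is the potential of a current with minimal singularities, which is K\"ahler on $U$ with volume form $\kappa^3\mu$. This current is $\omega_\CY$. Times in $[s,2]$ are covered by Lemmas \ref{lem-w} and \ref{lem-Ck}. After halving $\lambda$, the proof of Theorem \ref{thm-big} is complete.

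\subsection{The Optimal Rate}
\label{subsect-rate}

Let $\fa$ be K\"ahler, so that $U=X$, and take $\theta=\omega_\CY$. By \eqref{eqn-g7}, the operator $L=\frac\kappa3\Delta_{\omega_\CY}$ is the Laplacian of the metric $\frac6\kappa h_\CY$ which $\varphi(\omega_\CY)$ induces on $X$. Let $v_t$ be $u_t$ minus its $\mu$-average, and let $m=\osc w_1\leq C$. By Taylor expansion and Lemma \ref{lem-Ck}, for $t\geq2$,
\begin{equation}
\label{eqn-linearized}
w-\kappa=Lv+Q,\qquad\dot v=Lv+Q-\overline Q,\qquad\|Q\|_{C^k}\leq C_k\|v\|_{C^{k+2}}^2,
\end{equation}
where $\overline Q$ is the average of $Q$.

Call $\nu>0$ admissible if $\|v_t\|_{C^k}\leq C_kme^{-\nu t}$ for all $k$ and all $t\geq2$, with uniform $C_k$. By \eqref{eqn-decay}, every $\nu\leq\lambda$ is admissible. If $\nu$ is admissible, Duhamel's formula gives
\[
\|v_t\|_{H^k}\leq C_kme^{-\lambda_1t}+C_km^2\int_2^te^{-\lambda_1(t-t')-2\nu t'}dt'.
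\]
By Sobolev embedding, $\min(2\nu,\lambda_1)$ is then admissible, provided $2\nu\neq\lambda_1$. Starting from $\nu=2^{-j}\lambda_1/3$ with $j$ large, we find after finitely many steps that $\lambda_1$ is admissible. This proves the estimate for $\omega_t$ in \eqref{eqn-main-rate}.

To see that the rate is attained, take $u_0=\eta f$, where $Lf=-\lambda_1f$, $\int_Xf^2\mu=1$, and $\eta>0$ is small. Smooth dependence on initial data gives $v_2=\eta e^{-2\lambda_1}f+O(\eta^2)$ and $m=O(\eta)$. By \eqref{eqn-linearized},
\[
\lim_{t\to\infty}e^{\lambda_1t}\int_Xv_tf\mu=\eta+O(\eta^2)\neq0.
\]
It follows that $\int_X(w_t-\kappa)f\mu$ is asymptotic to a non-zero multiple of $e^{-\lambda_1t}$. So $\osc w_t\geq ce^{-\lambda_1t}$ for large $t$, and the same lower bound holds for $\|\omega_t-\omega_\CY\|_{C^0}$. By \eqref{eqn-g7}, $w/6$ is the length of $\partial/\partial r^1$ or $\partial/\partial r$. The lower bound thus also holds for $\|\Theta_t^*\varphi(\omega_t)-\varphi(\omega_\CY)\|_{C^0}$, whatever diffeomorphisms $\Theta_t$ of $X$ are used.

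\subsection{Construction of the Diffeomorphisms}

Since $Y_t$ may be singular at $t=0$, we normalize its flow at $t=\infty$. By \S\ref{subsect-rate}, $\|Y_t\|_{C^k}\leq C_{s,k}e^{-\lambda_1t}$ for $t\geq s$. Define $\Theta_{t,t'}$ by
\[
\frac{d}{dt}\Theta_{t,t'}=Y_t\circ\Theta_{t,t'},\qquad\Theta_{t',t'}=\mathrm{id}_X.
\]
Gr\"onwall's inequality shows that for $t,t'\geq s$, the $C^k$ distance from $\Theta_{t,t'}$ to the identity is at most $C_{s,k}e^{-\lambda_1\min(t,t')}$. As $\Theta_{t,t''}=\Theta_{t,t'}\circ\Theta_{t',t''}$, both $\Theta_{t,t'}$ and its inverse $\Theta_{t',t}$ converge smoothly as $t'\to\infty$. The limit $\Theta_t$ of $\Theta_{t,t'}$ is therefore a diffeomorphism. It satisfies $\frac{d}{dt}\Theta_t=Y_t\circ\Theta_t$ and lies within $C_{s,k}e^{-\lambda_1t}$ of the identity in $C^k$. By \eqref{eqn-gauged}, $\varphi_t=\Theta_t^*\varphi(\omega_t)$ solves the Laplacian flow, and \eqref{eqn-main-rate} follows. This completes the proof of Theorem \ref{thm-Kahler}.

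\section{Sharpness of the Torsion Bound}
\label{sect-sharp}

The monotonicity in Theorem \ref{thm-torsion} follows from Lemmas \ref{lem-torsion} and \ref{lem-Harnack}(b). Lemma \ref{lem-Harnack}(d) gives \eqref{eqn-six} for smooth initial data, and this passes to the limit in \S\ref{subsect-nef}. It remains to prove the last assertion of the theorem.

Let $D$ be an effective ample divisor with class $\fa$. Suppose that, for some constant $b>0$,
\begin{equation}
\label{eqn-b}
tG\leq bw
\end{equation}
along every flow with smooth K\"ahler initial data in $\fa$. We must show that $n=2$ and $b\geq3$.

Let $\omega_t=\theta+\ddb u_t$ be the solution starting from $[D]$. Restarting it at times tending to zero, we see that it also satisfies \eqref{eqn-b} and, if $n=2$, Lemma \ref{lem-Harnack}(d). On $X\setminus D$, the function $u_0$ is smooth, and $f_t=u_t-u_0$ satisfies
\begin{equation}
\label{eqn-f}
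f_t=\int_0^tw>0,\qquad\omega_t=\ddb f_t,\qquad\dot f=\bigg(\frac{(\ddb f)^n}{\mu}\bigg)^{\frac13}.
\end{equation}
By Dini's theorem, $f_t\to0$ locally uniformly on $X\setminus D$ as $t\to0$.

\subsection{The Flow on \texorpdfstring{$T^3\times X^4$}{T3 x X4}}

Let $n=2$, and suppose that $b<3$. Since $t\dot w\leq2w$, the functions $p_t=w_t/(3t^2)$ increase to some $p:X\setminus D\to(0,\infty]$ as $t\to0$. By \eqref{eqn-f}, so do the functions $f_t/t^3$.

We first check that $p$ is locally bounded. On a coordinate unit ball with closure in $X\setminus D$, the function $q=(1-|z|^2)^{-3}$ satisfies
\[
\det q_{j\bar k}=9(1+3|z|^2)(1-|z|^2)^{-9}\leq36q^3.
\]
So for $A$ large and every $\eta>0$, the function $A(t+\eta)^3q$ is a supersolution of \eqref{eqn-f} which is infinite on the boundary. Hence $f_t\leq At^3q$, and $p\leq Aq$.

Next, $i\partial w\wedge\overline\partial w\leq G\omega_t$, so \eqref{eqn-b} gives
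\[
\frac{i\partial p_t\wedge\overline\partial p_t}{p_t}\leq\frac b3\,\ddb\Big(\frac{f_t}{t^3}\Big).
\]
By the Cauchy--Schwarz inequality, this remains true when $p_t$ and $f_t$ are replaced by their mollifications in a coordinate chart. Letting $t\to0$, we find that each mollification $\tilde p$ of $p$ satisfies $i\partial\tilde p\wedge\overline\partial\tilde p\leq\frac b3\tilde p\,\ddb\tilde p$. Equivalently, $-\tilde p^{-\gamma}$ is plurisubharmonic, where $\gamma=\frac3b-1>0$. Since $p\geq p_1\geq c$, it follows that $-p^{-\gamma}$ agrees almost everywhere with a negative plurisubharmonic function on $X\setminus D$. Such a function extends to $X$ and is constant.

Thus $p$ is constant almost everywhere, and $w_t\leq3pt^2$ on $X$. As $t\to0$, this contradicts $\int_Xw_t^3\mu=\fa^2>0$.

\subsection{The Flow on \texorpdfstring{$S^1\times X^6$}{S1 x X6}}

Let $n=3$ and $A=4b+2$. Along a flow with smooth initial data in $\fa$, set $H=t(\dot w+G)-Aw$ and $y=t(\dot w-G)/w$. By \eqref{eqn-subsolutions} and \eqref{eqn-b},
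\[
\Box H\leq\frac wt(y+2b-y^2).
\]
Wherever $H>0$ we have $y>2b+2$, so the right side is negative. Hence $t\dot w\leq Aw$. This passes to the solution starting from $[D]$, and gives $w_t\geq t^Aw_1$ and $f_t\geq ct^{A+1}$ for $t\leq1$.

On the other hand, take a closed coordinate cube $\{|x_j|\leq1\}$ in $X\setminus D$. By \eqref{eqn-f} and the arithmetic-geometric mean inequality, $\dot f\leq C_0\sum_j\partial_{x_j}^2f$ there. For any $\ell>0$ and $t\leq1$, the maximum principle gives
\[
f_t\leq C\sum_{j=1}^6e^{C_0\ell^2t-\ell}\big(e^{\ell x_j}+e^{-\ell x_j}\big),
\]
where $C$ is the maximum of $f_1$ on the cube. Choosing $\ell=1/(2C_0t)$, we get $f_t\leq12Ce^{-1/(4C_0t)}$ at the center. This contradicts the lower bound for small $t$, and Theorem \ref{thm-torsion} is proved.

\begin{rmk}
\label{rmk-exponent}
If the exponent $\frac13$ is replaced by any $\alpha>\frac1n$, no smooth family of K\"ahler forms solving the flow starts from $[D]$. Indeed, such a family has a potential with $\dot u=(\omega^n/\mu)^\alpha$, and we can let $f_t$ be this potential minus a potential of $[D]$. Let $\beta=n\alpha/(n\alpha-1)>1$. On a coordinate unit ball with closure in $X\setminus D$, the function $A(t)|z|^{2\beta}$ is a supersolution when $A'=CA^{n\alpha}$, $A(0)=1$ and $C$ is large, and it is defined on some interval $[0,t_0]$. The functions $f_t$ decrease as $t\to0$, and $\ddb f_t\to0$ on the ball. If their limit is a finite constant, which we take to be $0$, the comparison principle gives $f_t(0)\leq0$ for small $t$, contradicting $\dot f>0$. The limit cannot be $-\infty$, because comparison with the Ricci-flat solution gives $\sup u_1\leq\sup u_t+C$ for $t\leq1$.
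\end{rmk}

\end{document}
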